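\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}

\title[Optimal semigroup models]{Optimal semigroup models and exact rates for holomorphic iteration in the unit disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To every holomorphic self-map $f$ of the disc without fixed points we attach an explicit semigroup of the whole disc, whose trajectories are asymptotic to the orbits of $f$ after a change of time. At equal times the two are at hyperbolic distance at most $\log\log n+O(1)$. We construct a map for which no semigroup does better, even in the leading constant. As an application, we prove that $\sqrt n\,|f^n(z)-\tau|$ always has a finite limit, where $\tau$ is the Denjoy--Wolff point, and we compute it. This removes both the loss in the exponent and the hypothesis on the Koenigs domain from the estimates of Christodoulou and Zarvalis.
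\end{abstract}

\maketitle

\section{Introduction}

By the Denjoy--Wolff Theorem, the iterates $f^n$ of a holomorphic map $f\colon\D\to\D$ with no fixed points converge to a point $\tau\in\partial\D$. Such a map is called \emph{non-elliptic}, and $\tau$ is its \emph{Denjoy--Wolff point}. The analogous convergence for continuous semigroups is known in far greater detail \cite{BCDM}, so it is natural to ask how closely a semigroup can imitate a given $f$.

Bracci and Roth \cite{BR} associated a semigroup to every univalent $f$, and Christodoulou and Zarvalis \cite{CZ} extended their construction to all non-elliptic maps. The semigroup of \cite{CZ} interpolates $f$ exactly, but it acts only on a subdomain of $\D$. The hyperbolic metric of this subdomain is compared with that of $\D$ in non-tangential regions, up to a factor $1+\epsilon$. Here we give up exact interpolation and look for a semigroup of the whole disc.

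To state the results, let $d_\D$ be the hyperbolic distance with density $(1-|z|^2)^{-1}$. A non-elliptic $f$ is \emph{hyperbolic} if its angular derivative satisfies $f'(\tau)<1$, and \emph{parabolic} if $f'(\tau)=1$. A parabolic map is \emph{zero-parabolic} if $d_\D(f^n(z),f^{n+1}(z))\to0$, and \emph{positive-parabolic} otherwise. These are the three \emph{types}; the type of a semigroup $(\phi_t)$ is that of $\phi_1$.

The map $\mathcal C(z)=i(\tau+z)/(\tau-z)$ takes $\D$ onto the upper half-plane $\H$. Put $F=\mathcal C\circ f\circ\mathcal C^{-1}$ and
\begin{equation}\label{eq:q}
q(z)=z\log\frac{F(z)}{z},\qquad z\in\H,
\end{equation}
with the principal logarithm. We shall see that $q$ generates a semigroup $(\Phi_t)$ in $\H$. We call $\phi_t=\mathcal C^{-1}\circ\Phi_t\circ\mathcal C$ the \emph{model semigroup} of $f$.

\begin{maintheorem}\label{thm:A}
Let $f\colon\D\to\D$ be non-elliptic, with Denjoy--Wolff point $\tau$. Its model semigroup $(\phi_t)$ has Denjoy--Wolff point $\tau$, has the same type as $f$, and satisfies $\phi_1'(\tau)=f'(\tau)$. Moreover, the following hold for every $z\in\D$.
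\begin{enumerate}[label=\textup{(\alph*)}]
\item There are $w\in\D$ and times $t_n=n+O(\log n)$, with $t_{n+1}-t_n\to1$, such that
\[
\lim_{n\to\infty}d_\D\big(f^n(z),\phi_{t_n}(w)\big)=0.
\]
If $\{f^n(z)\}$ converges non-tangentially, we may take $t_n=n-n_0$ for an integer $n_0$ and all large $n$. If $f$ is zero-parabolic, we may take $w=z$, and also $n_0=0$ in the non-tangential case.
\item There is a constant $C$ such that
\[
d_\D\big(f^n(z),\phi_n(z)\big)\le\log\log n+C,\qquad\text{for all }n\ge3.
\]
\item If $f$ is parabolic, then $(\tau-\phi_n(z))/(\tau-f^n(z))\to1$.
\end{enumerate}
\end{maintheorem}

One would hope that a better choice of semigroup makes the distance in (b) bounded. This is false, and both the order and the leading constant in (b) are optimal.

\begin{maintheorem}\label{thm:B}
There is a parabolic map $f\colon\D\to\D$ such that, for every semigroup $(\psi_t)$ in $\D$ and all $z,w\in\D$,
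\[
\limsup_{n\to\infty}\frac{d_\D\big(f^n(z),\psi_n(w)\big)}{\log\log n}\ge1.
\]
\end{maintheorem}

We next consider the rate of convergence. For semigroups, Betsakos \cite{Bet} proved the sharp bound $|\phi_t(z)-\tau|=O(t^{-1/2})$, and Cruz-Zamorano and Zarvalis \cite{CZZ} characterised the semigroups that attain it. For iterates, the best general estimates that we know of are those of \cite{CZ}. If the Koenigs domain of $f$ is not $\C$, then for every $\epsilon>0$
\[
d_\D(z,f^n(z))\ge\frac{\log n}{4+\epsilon}-C_\epsilon,\qquad |f^n(z)-\tau|\le C_\epsilon\, n^{-1/(4+\epsilon)};
\]
see \cite[Theorem D and Section 8]{CZ}. The last bound is improved there to $O(n^{-1/(2+\epsilon)})$ for non-tangential orbits, and to $O(n^{-1/2})$ when the Koenigs domain has non-polar boundary. The model semigroup gives an exact formula with no such hypotheses.

\begin{maintheorem}\label{thm:C}
Let $f\colon\D\to\D$ be non-elliptic, with Denjoy--Wolff point $\tau$. The limit
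\[
\kappa=\lim_{r\to1^-}\frac{|f(r\tau)-r\tau|}{(1-r)^3}
\]
exists in $(0,+\infty]$, and for every $z\in\D$
\[
\lim_{n\to\infty}\sqrt n\,|f^n(z)-\tau|=\frac1{\sqrt{2\kappa}},\qquad
\lim_{n\to\infty}\Big(d_\D(0,f^n(z))-\frac14\log n\Big)=\frac14\log(8\kappa).
\]
In particular, $|f^n(z)-\tau|\le C/\sqrt n$ and $d_\D(z,f^n(z))\ge\frac14\log n-C$ for some $C=C(f,z)$ and all $n\ge1$.
\end{maintheorem}

The inequality $\kappa>0$ is a form of the Burns--Krantz rigidity theorem \cite{BuK}. The case $\kappa<\infty$ is the finite variance case of the monotone central limit theorem, where growth of order $\sqrt n$ is familiar \cite{ASW,Wang}. The main new point is that every other map converges strictly faster. The excluded Koenigs domain $\C$ does occur; see Remark \ref{rem:plane}.

Finally, let $C_f(g)=g\circ f$. The next statement sharpens the lower bounds for $\log\|C_f^{\,n}\|/\log n$ obtained in \cite{CZ}.

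\begin{cor}\label{cor:op}
Let $f$ be non-elliptic, and let $C_f$ act on the Hardy space $H^p$ or the Bergman space $A^p_\alpha$, where $p\ge1$ and $\alpha>-1$. Put $\gamma=1/p$ or $\gamma=(2+\alpha)/p$, respectively. Then $n^{-\gamma/2}\|C_f^{\,n}\|$ stays between two positive constants if $\kappa<\infty$, and tends to $+\infty$ if $\kappa=\infty$.
\end{cor}

\subsection*{Structure of the article}
Section \ref{s:prelim} collects background material. Section \ref{s:orbit} contains the key estimate, a summability property of the Herglotz measure of $F$ along an arbitrary orbit. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections \ref{s:model}, \ref{s:sharp} and \ref{s:rates}, and Corollary \ref{cor:op} in Section \ref{s:op}.

\section{Preliminaries}\label{s:prelim}

We write $U\lesssim V$ for $U\le CV$, and $U\asymp V$ if also $V\lesssim U$. Constants may depend on the maps and starting points under consideration. Uncited facts in this section can be found in \cite{Abate,BCDM}.

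\subsection{The half-plane}
The hyperbolic distance $d$ of $\H$ has density $1/(2\Im z)$, and
\begin{equation}\label{eq:sinh}
2\sinh d(z,w)=\frac{|z-w|}{\sqrt{\Im z\,\Im w}}.
\end{equation}
The functions $\log|z|$ and $\log\Im z$ are $2$-Lipschitz for $d$. A \emph{Pick function} is a holomorphic map $g\colon\H\to\H\cup\R$. It has a Herglotz representation
\begin{equation}\label{eq:herglotz}
g(z)=az+b+\int_\R\Big(\frac1{u-z}-\frac u{1+u^2}\Big)d\mu(u),
\end{equation}
where $a\ge0$, $b\in\R$, $\mu\ge0$ and $\int(1+u^2)^{-1}d\mu<\infty$. Hence
\begin{equation}\label{eq:dq}
\frac{g(z)-g(w)}{z-w}=a+\int\frac{d\mu(u)}{(u-z)(u-w)},\qquad
A_g(z):=\frac{\Im g(z)}{\Im z}=a+\int\frac{d\mu(u)}{|u-z|^2},
\end{equation}
and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
|g(z)-g(w)|\le|z-w|\sqrt{A_g(z)A_g(w)}.
\end{equation}
Both $g(z)/z$ and $A_g(z)$ tend to $a$ as $z\to\infty$ non-tangentially.

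For a non-elliptic $f$, Julia's Lemma shows that $p(z):=F(z)-z$ is a Pick function, and it has no zeros. From now on $a$ and $\mu$ refer to $p$, so that $1+a=1/f'(\tau)$.

\subsection{Semigroups of holomorphic functions}
By the Berkson--Porta theorem, the semigroups $(\Phi_t)$ in $\H$ with Denjoy--Wolff point $\infty$ are exactly the flows of $\dot w=q(w)$, where $q\not\equiv0$ is a Pick function. If $q(z)/z\to\lambda$ non-tangentially, then $\Phi_1(z)/z\to e^\lambda$ non-tangentially.

A primitive $H$ of $1/q$ is a \emph{Koenigs function}: it is univalent and $H\circ\Phi_t=H+t$. Put $\Omega=H(\H)$ and $\widetilde\Omega=\bigcup_{t\ge0}(\Omega-t)$. The semigroup is zero-parabolic if and only if $\widetilde\Omega=\C$. For $\chi,\chi'\in\widetilde\Omega$, the non-increasing limit
\[
\rho(\chi,\chi')=\lim_{t\to\infty}d_\Omega(\chi+t,\chi'+t)
\]
is $0$ if $\widetilde\Omega=\C$, and is the hyperbolic distance of $\widetilde\Omega$ otherwise.

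Since $-1/q$ is a Pick function, there are $c\ge0$, $b'\in\R$ and a measure $\nu$ as in \eqref{eq:herglotz} with
\begin{equation}\label{eq:H}
H(z)=H_0-\frac c2z^2+b'z+\int\Big(\log\frac{z-u}{i-u}+\frac{u(z-i)}{1+u^2}\Big)d\nu(u),
\end{equation}
where $H_0$ is a constant. We put
\[
\beta(z):=-\frac{\Im H'(z)}{\Im z}=c+\int\frac{d\nu(u)}{|z-u|^2}.
\]

Let $w_t=\Phi_t(w)$ be a trajectory and $v_t=\Im w_t$. Then $v_t$ is non-decreasing, and $|\dot w_t|/v_t$ is non-increasing by the Schwarz--Pick Lemma. By \eqref{eq:cs},
\begin{equation}\label{eq:logq}
\Big|\frac d{dt}\log\dot w_t\Big|=|q'(w_t)|\le A_q(w_t)=\frac d{dt}\log v_t .
\end{equation}
Only for Theorem \ref{thm:A}(c), we use the theorem of Betsakos and Karamanlis \cite{BeK} that the orthogonal speed $\frac12\log|\Phi_t(i)|$ is increasing in $t$. After an affine conjugation it says that $|w_t-\Re w|$ is increasing, whence
\begin{equation}\label{eq:BK}
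|w_{t'}|\lesssim|w_t|,\qquad 0\le t'\le t.
\end{equation}

\section{The geometry of an orbit}\label{s:orbit}

Fix $z_0\in\H$ and write $z_n=x_n+iy_n=F^n(z_0)$ and $p_n=p(z_n)=z_{n+1}-z_n$. Set
\begin{gather*}
s_n=\frac{|p_n|}{y_n},\qquad A_n=A_p(z_n)=\frac{y_{n+1}}{y_n}-1,\qquad \omega_n=\frac{p_n}{z_n},\qquad\theta_n=\arg p_n\in[0,\pi],\\
\alpha_n=\arg z_n,\qquad K_j(z)=\int\frac{d\mu(u)}{|u-z|^j},\qquad m_n=y_nK_3(z_n).
\end{gather*}
The sequence $\sigma_n=2\sinh d(z_n,z_{n+1})$ is non-increasing. Hence $y_n\le y_{n+1}\lesssim y_n$, and $s_n\asymp\sigma_n$ is bounded. Note also that $m_n\le K_2(z_n)\le A_n\le s_n$.

For $\zeta$ in the segment $I_n=[z_n,z_{n+1}]$ and $u\in\R$, we have $\Im\zeta\asymp y_n$ and $|u-\zeta|\asymp|u-z_n|$. Thus $K_j\asymp K_j(z_n)$ on $I_n$. Since
\[
\frac1{(u-z_n)(u-\zeta)}-\frac1{|u-z_n|^2}=\frac{\zeta-\overline{z_n}}{|u-z_n|^2(u-\zeta)},
\]
formula \eqref{eq:dq} gives
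\begin{equation}\label{eq:affine}
p(z_n+tp_n)=p_n\big(1+tA_n+O(m_n)\big),\qquad 0\le t\le1.
\end{equation}
Taking $t=1$ in \eqref{eq:affine}, and using $|\nabla K_2|\le2K_3$ on $I_n$, we obtain
\begin{equation}\label{eq:var}
|\theta_{n+1}-\theta_n|\lesssim m_n,\qquad |A_{n+1}-A_n|\lesssim s_nm_n .
\end{equation}

\begin{lm}\label{lm:key}
We have $\sum_n s_nm_n=\sum_n|p_n|K_3(z_n)<\infty$.
\end{lm}

\begin{proof}
We first measure the defect in the Schwarz--Pick Lemma. In the Hilbert space $\C\oplus L^2(\mu)$ consider
\[
\mathbf e=\Big(\sqrt{1+a},\frac1{u-z_n}\Big),\qquad
\mathbf e'=\Big(\sqrt{1+a},\frac1{u-\overline{z_{n+1}}}\Big).
\]
By \eqref{eq:dq}, $\|\mathbf e\|^2=y_{n+1}/y_n$, $\|\mathbf e'\|^2=y_{n+2}/y_{n+1}$ and $\langle\mathbf e,\mathbf e'\rangle=p_{n+1}/p_n$. Therefore
\[
1-\frac{\sigma_{n+1}^2}{\sigma_n^2}\asymp\|\mathbf e\|^2\|\mathbf e'\|^2-|\langle\mathbf e,\mathbf e'\rangle|^2
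\ge(1+a)\int\Big|\frac1{u-z_n}-\frac1{u-\overline{z_{n+1}}}\Big|^2d\mu\gtrsim y_n^2K_4(z_n).
\]
So $\eta_n:=|p_n|y_nK_4(z_n)\lesssim\sigma_n-\sigma_{n+1}$ is summable.

Next, let $\overline K_n\asymp K_3(z_n)$ be the mean of $K_3$ over $I_n$. Differentiating $yK_3(x+iy)$ along $I_n$, we find
\[
m_{n+1}-m_n=\Im p_n\cdot\overline K_n+O(\eta_n).
\]
As $m_n$ is bounded, it follows that
\begin{equation}\label{eq:im}
\sum_n A_nm_n=\sum_n\Im p_n\cdot K_3(z_n)<\infty.
\end{equation}

Finally, for $z=x+iy$ let $J(z)=\int(x-u)|u-z|^{-3}d\mu(u)$. Then $|J|\le K_2$, $\partial_xJ=-2K_3+3y^2K_5$ and $|\partial_yJ|\le3yK_4$. Since $y^2K_5\le yK_4$, integration along $I_n$ gives
\[
2|p_n|\cos^2\theta_n\cdot\overline K_n=\cos\theta_n\,\big(J(z_n)-J(z_{n+1})\big)+O(\eta_n).
\]
The sequence $J(z_n)$ is bounded, and $|\cos\theta_{n+1}-\cos\theta_n|\,|J(z_{n+1})|\lesssim m_nA_n$ by \eqref{eq:var}. Summation by parts and \eqref{eq:im} show that $\sum|p_n|\cos^2\theta_n\,K_3(z_n)<\infty$. Since $|p_n|\le|p_n|\cos^2\theta_n+\Im p_n$, a second use of \eqref{eq:im} completes the proof.
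\end{proof}

\begin{lm}\label{lm:angles}
The following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|z_n|\lesssim(n+1)y_n$, and if $a>0$ then $|z_n|\lesssim y_n$.
\item $\sum|A_{n+1}-A_n|<\infty$, $A_n\to a$, $\omega_n\to a$ and $m_n\to0$.
\item $\sum s_n|\alpha_{n+1}-\alpha_n|<\infty$.
\end{enumerate}
\end{lm}

\begin{proof}
Part (a) follows from $|z_n|\le|z_0|+C\sum_{k<n}y_k$ and $y_{k+1}\ge(1+a)y_k$.

By \eqref{eq:var} and Lemma \ref{lm:key}, $A_n$ has bounded variation, and so has a limit $A\ge a$. If $A>0$, then $y_n$ grows geometrically. As in (a), the orbit is then non-tangential, so $A=a$. Thus $A=a$ in all cases, and $m_n\le A_n-a\to0$. We have $\omega_n\to a$ along every non-tangential subsequence. This settles the case $a>0$, and for $a=0$ it remains to note that $|\omega_n|=s_n\sin\alpha_n\lesssim\sin\alpha_n$.

For (c) we use a weighted form of the classical comparison between visual angle and total curvature. Since $z_{n+1}=z_n+p_n$, the angle $\alpha_{n+1}$ lies between $\alpha_n$ and $\theta_n$. Hence
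\[
|\alpha_{n+1}-\alpha_n|\le|\theta_n-\alpha_n|-|\theta_{n+1}-\alpha_{n+1}|+|\theta_{n+1}-\theta_n|.
\]
Multiply by the non-increasing weights $\sigma_n$ and sum. By \eqref{eq:var}, the result is at most $\pi\sigma_0+C\sum s_nm_n<\infty$.
\end{proof}

\section{The model semigroup}\label{s:model}

The function \eqref{eq:q} can be written as
\[
q(z)=\int_0^1\Big(\frac1{p(z)}+\frac tz\Big)^{-1}dt=p(z)\,\ell\Big(\frac{p(z)}z\Big),\qquad\text{where }\ell(\omega)=\frac{\log(1+\omega)}\omega .
\]
The first expression shows that $\Im q>0$, so $q$ generates a semigroup $(\Phi_t)$ with Denjoy--Wolff point $\infty$. Also $q(z)/z\to\log(1+a)$ non-tangentially, so $\phi_1'(\tau)=f'(\tau)$. Let $H$ be a Koenigs function of $(\Phi_t)$.

The use of $\int dz/(F(z)-z)$ as an approximate Fatou coordinate is classical in parabolic dynamics; see, for example, \cite{BE}. Our $H$ is the same integral taken in the coordinate $\log z$. Its error is governed by
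\[
\Lambda_n=\max_{k\le n}\log\frac{|z_k|}{y_k},
\]
which is essentially a running maximum of Bracci's tangential speed \cite{Bra}. By Lemma \ref{lm:angles}(a), $\Lambda_n\le\log(n+1)+C$.

\begin{lm}\label{lm:step}
We have $H(z_{n+1})-H(z_n)\to1$. Moreover, there are real numbers $\delta_n\to1$ such that
\[
\sum_ns_n\,|H(z_{n+1})-H(z_n)-\delta_n|<\infty,\qquad\Big|\sum_{k<n}(\delta_k-1)\Big|\lesssim1+\Lambda_n .
\]
If the orbit is non-tangential, we may take $\delta_n=1$ for all $n$.
\end{lm}

\begin{proof}
We need only consider large $n$. Integrating $1/q$ over $I_n$, and using \eqref{eq:affine} and Lemma \ref{lm:angles}(b), we get
\[
H(z_{n+1})-H(z_n)=E(A_n,\omega_n)+O(m_n),\qquad
E(A,\omega)=\int_0^1\frac{dt}{(1+tA)\,\ell\big(\omega\frac{1+tA}{1+t\omega}\big)}.
\]
The function $E$ is holomorphic near $(a,a)$ and real at real points, and $E(A,A)=1$. This proves the first assertion. It also allows us to write
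\[
E(A,\omega)=1+\Gamma(A,\omega)\log\frac{1+A}{1+\omega},
\]
with $\Gamma$ holomorphic near $(a,a)$ and real at real points. At $(A_n,\omega_n)$ the logarithm equals
\[
B_n=\log\frac{\sin\alpha_{n+1}}{\sin\alpha_n}-i(\alpha_{n+1}-\alpha_n).
\]
The number $z_n(A_n-\omega_n)=z_nA_n-p_n$ is real, so $|A_n-\omega_n|\sin\alpha_n=|\Im\omega_n|$. Since $\alpha_{n+1}-\alpha_n=\arg(1+\omega_n)$, this gives
\begin{equation}\label{eq:B}
|B_n|\sin\alpha_n\lesssim|\alpha_{n+1}-\alpha_n|.
\end{equation}

If the orbit is non-tangential, put $\delta_n=1$. Otherwise $a=0$, and we put $\delta_n=1+\Gamma(A_n,0)\Re B_n$. In the latter case $|\omega_n|\lesssim\sin\alpha_n$, so replacing $\Gamma(A_n,\omega_n)$ by $\Gamma(A_n,0)$ costs $O(|B_n|\sin\alpha_n)$. In both cases \eqref{eq:B} yields
\[
|H(z_{n+1})-H(z_n)-\delta_n|\lesssim m_n+|\alpha_{n+1}-\alpha_n|.
\]
The first estimate now follows from Lemmas \ref{lm:key} and \ref{lm:angles}(c). The second follows by summation by parts, because $\Gamma(A_n,0)$ has bounded variation and $|\log\sin\alpha_k|\le\Lambda_n$ for $k\le n$.
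\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We work in $\H$, with $z_0=\mathcal C(z)$.

\emph{Part} (a). Changing finitely many $\delta_n$, we may assume that all are positive. Put $\tilde t_n=\sum_{k<n}\delta_k$ and $\chi_n=H(z_n)-\tilde t_n\in\widetilde\Omega$.

We have $|q(z_n)|\asymp|p_n|$. By Koebe's theorem, $\Omega$ therefore contains a disc centred at $H(z_{n+1})$ with radius $\gtrsim1/s_{n+1}\gtrsim1/s_n$. By Lemma \ref{lm:step}, the numbers
\[
\epsilon_n=d_\Omega\big(H(z_{n+1}),H(z_n)+\delta_n\big)=d_\Omega(\chi_{n+1}+\tilde t_{n+1},\chi_n+\tilde t_{n+1})
\]
are summable. In particular, $\sum\rho(\chi_n,\chi_{n+1})<\infty$. If $\widetilde\Omega\ne\C$, let $\chi\in\widetilde\Omega$ be the limit of $\chi_n$. If $\widetilde\Omega=\C$, let $\chi=H(z_0)$. In both cases $\rho(\chi_j,\chi)\to0$.

Translations to the right do not increase $d_\Omega$, so for every $j$
\[
\limsup_{n\to\infty}d_\Omega\big(H(z_n),\chi+\tilde t_n\big)\le\sum_{k\ge j}\epsilon_k+\rho(\chi_j,\chi).
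\]
Letting $j\to\infty$ shows that the left-hand side is $0$. Choose an integer $n_0\ge0$ with $\chi+n_0\in\Omega$, taking $n_0=0$ if $\widetilde\Omega=\C$. Put $w=H^{-1}(\chi+n_0)$, $w_t=\Phi_t(w)$, $v_t=\Im w_t$ and $t_n=\max\{\tilde t_n-n_0,0\}$. Then
\begin{equation}\label{eq:shadow}
d(z_n,w_{t_n})\to0,\qquad t_{n+1}-t_n\to1,\qquad|t_n-n|\lesssim1+\Lambda_n .
\end{equation}
Since $|\dot w_t|\lesssim v_t$, the sequences $d(z_n,z_{n+1})$ and $d(w_n,w_{n+1})$ have the same limit. So $f$ and $(\phi_t)$ have the same type, and (a) follows.

\emph{Part} (b). As $d(\Phi_n(z_0),w_n)\le d(z_0,w)$, it suffices to prove
\begin{equation}\label{eq:loglog}
d(w_n,w_{t_n})\le\log(1+\Lambda_n)+C.
\end{equation}
This is clear if $\Lambda_n$ is bounded, so suppose that $\Lambda_n\to\infty$ and let $n$ be large. Let $k\le n$ attain the maximum defining $\Lambda_n$, and put $T=e^{\Lambda_n/2}$. By \eqref{eq:shadow}, $|w_{t_k}|\gtrsim T^2v_{t_k}$. We claim that
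\begin{equation}\label{eq:flat}
v_{j+T}\le2v_j\qquad\text{for some real }j\in[0,t_k-T].
\end{equation}
Otherwise $\int_0^{t_k}v_t\,dt\le2Tv_{t_k}$. Then $|\dot w_t|\lesssim v_t$ gives $|w_{t_k}|\lesssim Tv_{t_k}$, which is false for large $n$.

Let $h=|t_n-n|$. Then $h\le T/2$ and $\min\{n,t_n\}\ge j+T/2$. By \eqref{eq:flat}, $|w_{j+h}-w_j|\lesssim hv_j$. The Schwarz--Pick Lemma and \eqref{eq:sinh} now give
\[
d(w_n,w_{t_n})\le d(w_j,w_{j+h})\le\log(1+h)+C,
\]
which proves \eqref{eq:loglog}.

\emph{Part} (c). Here $a=0$, and we must show that $\Phi_n(z_0)/z_n\to1$. As in Lemma \ref{lm:angles}(b), $q(w_t)/w_t\to0$. By \eqref{eq:shadow}, $w_{t_n}/z_n\to1$.

We also have $\Phi_n(z_0)/w_n\to1$. Indeed, in the zero-parabolic case $w=z_0$. In the positive-parabolic case $|q(w_t)|\gtrsim v_t$, so $|\Phi_n(z_0)-w_n|\lesssim v_n=o(|w_n|)$.

It remains to show that $\log(w_n/w_{t_n})=\int_{t_n}^nq(w_t)/w_t\,dt\to0$. This is clear if $\Lambda_n$ is bounded. Otherwise, keep the notation of (b). By \eqref{eq:flat} there is $j'\in[j,j+T/2]$ with $A_q(w_{j'})\le2/T$. By \eqref{eq:logq}, $\log\dot w_t$ varies by at most $\log2<\pi/2$ on $[j,j+T/2]$, so
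\[
T|q(w_{j'})|\lesssim|w_{j+T/2}-w_j|.
\]
For $t\ge j+T/2$, inequalities \eqref{eq:cs} and \eqref{eq:BK} therefore give
\[
|q(w_t)|\le|q(w_{j'})|+|w_t-w_{j'}|\sqrt{A_q(w_t)A_q(w_{j'})}\lesssim T^{-1/2}|w_t|.
\]
Hence the integral is $O\big((1+\Lambda_n)e^{-\Lambda_n/4}\big)$, which tends to $0$.
\end{proof}

\section{Sharpness of the model}\label{s:sharp}

Define $M_1=10$, $N_k=e^{M_k}$, $R_k=\exp(e^{N_k})$ and $M_{k+1}=R_k^2$. Let
\[
F(z)=z+p(z),\qquad p(z)=1+\sum_{k\ge1}\frac{R_kz}{M_k(z+R_k)}.
\]
Then $p$ is a Pick function with $p(iy)/y\to0$, so $F$ is parabolic with Denjoy--Wolff point $\infty$. Moreover, $F$ is holomorphic across $(0,\infty)$ and maps this half-line into itself.

The idea behind the example is as follows. Near the scale $R_k$, the map resembles $X\mapsto X+X/(X+M)$ with $M=M_k$. The time taken to reach $X$ grows roughly like $(M+\frac12)\log X$ for small $X$, and like $X+M\log X$ for large $X$. For a semigroup, the coefficient of $\log X$ is the $\nu$-mass of a growing interval, so it cannot decrease.

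Throughout this section $k$ is large, and we write $M,N,R$ for $M_k,N_k,R_k$. Constants are independent of $k$, and $o(1)$ refers to $k\to\infty$. Let $\xi_n=F^n(1)$ and $X_n=M\xi_n/R$, and let $n_1$ be the first index with $\xi_n\ge R$.

\begin{lm}\label{lm:example}
The following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each $z\in\H$, the sequence $d\big(F^n(z),\xi_n+ip(\xi_n)\big)$ is bounded.
\item $n_1\ge(M+0.49)\log R$ and $M\le X_{n_1}\le2M$.
\item If $n\ge n_1$ and $X_n\le e^{2N}$, then $n\le e^{3N}$ and $\frac12\le X_{n+1}-X_n\le2$.
\item There is a number $\gamma_k$ such that, whenever $e^N\le X_n\le e^{2N}$,
\[
n=X_n+M\log X_n+\gamma_k+O(1).
\]
\end{enumerate}
\end{lm}

\begin{proof}
The Herglotz measure of $g=F^n$ is carried by $(-\infty,0]$, where $|u-z|\asymp|u-1|\asymp|u-\xi_1|$. So \eqref{eq:dq} gives, uniformly in $n$,
\[
|g(z)-g(1)|\lesssim g'(1)\asymp\Im g(z)\asymp g(\xi_1)-g(1)=p(\xi_n).
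\]
This proves (a).

For $0<x\le R^2$, the terms of $p$ other than the $k$th are positive and add up to at most $M$. Thus, for $\xi_n<R$,
\[
\Big(1+\frac1{2M}\Big)\xi_n\le\xi_{n+1}\le\Big(1+\frac1M\Big)\xi_n+M.
\]
The upper bound gives $X_{n_1}\le2M$ and $R\le(1+M^2)(1+1/M)^{n_1}$. Since $1/\log(1+1/M)=M+\frac12+o(1)$, part (b) follows. The lower bound gives $n_1\le4Me^N+1$.

In the range of (c) we have
\[
X_{n+1}-X_n=\frac{X_n}{X_n+M}+\vartheta_n,\qquad0\le\vartheta_n\le M^2/R,
\]
and (c) follows. In the range of (d), the increment of $X_n+M\log X_n$ is therefore $1+O(M/X_n^2+M^2/R)$. These errors have bounded sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Suppose that the conclusion fails for the self-map of $\D$ corresponding to $F$. By Lemma \ref{lm:example}(a), there are $\epsilon\in(0,\frac12)$ and a trajectory $w_t$ of some semigroup in $\H$ with
\[
d\big(w_n,\xi_n+ip(\xi_n)\big)\le(1-2\epsilon)\log\log n\qquad\text{for all large }n.
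\]
As $\xi_n\ge n$, this forces $w_n\to\infty$. So the semigroup has Denjoy--Wolff point $\infty$. Let $H$ be its Koenigs function, normalised by $H(w_t)=t$.

For each $k$ we rescale, replacing $w_t$ by $Mw_t/R$ and $H(z)$ by $H(Rz/M)$. From now on $v_t$, $c$, $\nu$ and $\beta$ refer to the rescaled objects. By \eqref{eq:H}, the limit $V(x)=\lim_{y\downarrow0}\Im H(x+iy)$ exists for every real $x$, and
\begin{equation}\label{eq:V}
\pi\nu\big((x,x')\big)\le V(x)-V(x')\le\pi\nu\big([x,x']\big),\qquad x<x'.
\end{equation}
The numbers $V(0)$ and $H(iM/R)$ do not depend on $k$.

For $n$ as in Lemma \ref{lm:example}(c), we have $d(w_n,X_n+i)\le(1-2\epsilon)\log N+C$. By \eqref{eq:sinh},
\begin{equation}\label{eq:close}
|w_n-X_n-i|\le N^{1-\epsilon}\sqrt{v_n},\qquad\text{and hence}\qquad N^{-2}\le v_n\le N^2.
\end{equation}

\emph{Step 1: a range in which the trajectory is almost straight.}
Let $L=N/(\log N)^2$. The interval $[N,2N]$ contains $\lfloor(\log N)^2/4\rfloor$ non-overlapping intervals of length $4L$. While $\log X_n$ runs through $[N,2N]$, the monotone quantity $\log v_n$ increases by at most $4\log N$. So there is $r$, with $[re^{-L},re^{3L}]\subseteq[e^N,e^{2N}]$, such that $\log v_t$ increases by $o(1)$ between the first and the last $n$ with $X_n\in[re^{-L},re^{3L}]$.

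On this time interval we have $v_t=Y(1+o(1))$ for some $Y\le N^2$. By \eqref{eq:logq}, $\log\dot w_t$ varies there by $o(1)$. The mean of $\dot w_t$ is $1+o(1)$, by \eqref{eq:close} and Lemma \ref{lm:example}(d). Hence $\dot w_t=1+o(1)$ uniformly.

Put $r'=re^{2L}$. Over $[r/4,4r']$ this part of the trajectory is a graph $W(x)=x+iv(x)$, on which
\begin{equation}\label{eq:graph}
v(x)=Y(1+o(1)),\qquad H'(W(x))=1+o(1),\qquad\Im H(W(x))=0.
\end{equation}
By \eqref{eq:close} and Lemma \ref{lm:example}(d), the time $t(x)=H(W(x))$ satisfies
\begin{equation}\label{eq:time}
t(x)=x+M\log x+\gamma_k+O\big(1+N^{1-\epsilon}\sqrt Y\big).
\end{equation}

\emph{Step 2: the height of the trajectory and the measure $\nu$.}
Formula \eqref{eq:H} gives
\[
H(\zeta)-H(W)-H'(W)(\zeta-W)=-\frac c2(\zeta-W)^2+\int\Big(\log\Big(1+\frac{\zeta-W}{W-u}\Big)-\frac{\zeta-W}{W-u}\Big)d\nu(u).
\]
Take $W=W(x)$ and let $\zeta$ descend vertically to $x$. We have $|\Im(\log(1+\omega)-\omega)|\lesssim|\omega|^2$ for $|\omega|<1$, and $v(x)^2\beta(W)=v(x)|\Im H'(W)|=o(Y)$. So \eqref{eq:graph} shows that $V(x)=-Y(1+o(1))$ on $[r/4,4r']$. Put $\mathfrak m=\nu([-r/2,r/2])$. By \eqref{eq:V},
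\begin{equation}\label{eq:mass}
\nu\big((r/2,2r')\big)\lesssim Y,\qquad Y\lesssim1+\mathfrak m .
\end{equation}

\emph{Step 3: the mass is at least $M+\frac13$.}
The function $y^2\beta(iy)$ is non-decreasing and equals $y\frac d{dy}\Re H(iy)$. Integrating over $[M/R,M]$, we get
\[
\Re H(iM)\le M^2\beta(iM)\log R+C.
\]
On the other hand, $D:=d(iM,w_{n_1})\le\frac12\log M+\log N+C$. The quantity $\Im z\,|H'(z)|$ is non-decreasing along the trajectory, so by \eqref{eq:graph} it is at most $2N^2$ at $w_{n_1}$. Its logarithm is $4$-Lipschitz for $d$, because $-H'$ is a Pick function. Integration along the geodesic gives
\[
|H(iM)-n_1|\le2N^2e^{4D}\lesssim N^7.
\]
Since $\log R=e^N$, Lemma \ref{lm:example}(b) yields $M^2\beta(iM)\ge M+0.48$.

Now put $\beta_0=c+\int_{|u|>r/2}u^{-2}d\nu$, so that $M^2\beta(iM)\le\mathfrak m+M^2\beta_0$. For $x\in[r/4,r/2]$,
\[
\beta_0\lesssim\beta(W(x))=\Re H'(W(x))\,\frac d{dx}\log v(x).
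\]
Integrating over this interval gives $\beta_0\lesssim1/r\le e^{-N}$. Therefore
\begin{equation}\label{eq:third}
\mathfrak m\ge M+\tfrac13 .
\end{equation}

\emph{Step 4: concavity.}
Write $H=H_1+H_2+H_3$, where $H_1$ and $H_2$ are the integrals of $\log(z-u)\,d\nu(u)$ over $[-r/2,r/2]$ and $(r/2,2r')$, respectively. Let $x\in[r,r']$. First,
\[
\Re H_1(W(x))=\mathfrak m\,(\log x+O(1)).
\]
Secondly, $H_3$ is holomorphic near $[r,r']$, the derivative $H_3'$ is real there, and
\[
H_3''(z)=-c-\int_{\R\setminus[-r/2,2r')}\frac{d\nu(u)}{(z-u)^2}.
\]
Thus $\Re H_3$ is concave on $[r,r']$. By Taylor's formula,
\[
\Re H_3(W(x))-\Re H_3(x)=O\big(v(x)^2\beta(W(x))\big)=O(Y).
\]
Thirdly, let $U(x)=\int_{(r/2,2r')}\log\max\{x,u\}\,d\nu(u)$. By \eqref{eq:mass},
\[
\Re H_2(W(x))\le U(x)+CY .
\]
The mean of $\log|x-u|-\log\max\{x,u\}$ over $x\in[re^L,2re^L]$ is bounded below, uniformly in $u>0$. Hence some $x_*$ in this interval satisfies
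\[
\Re H_2(W(x_*))\ge U(x_*)-CY .
\]

Write $x_*=(1-\vartheta)r+\vartheta r'$, so that $0<\vartheta\le2e^{-L}$, and define
\[
\mathcal L[g]=g(x_*)-(1-\vartheta)g(r)-\vartheta g(r').
\]
This functional vanishes on affine functions and is non-negative on concave ones. Also $\mathcal L[\log]=L+O(1)$. Since $U$ is non-decreasing and $U(r')-U(r)\lesssim LY$, we have $\mathcal L[U]\ge-CY$. Adding the three contributions to $t(x)=\Re H(W(x))$, we obtain
\[
\mathcal L[t]\ge\mathfrak m(L-C)-CY.
\]
However, \eqref{eq:time} gives
\[
\mathcal L[t]\le M(L+C)+C\big(1+N^{1-\epsilon}\sqrt Y\big).
\]
By \eqref{eq:mass} and \eqref{eq:third}, we have $Y\lesssim\mathfrak m$ and $\mathfrak m-M\ge\mathfrak m/(4M)$. Consequently,
\[
\frac{\mathfrak mL}{4M}\le(\mathfrak m-M)L\lesssim\mathfrak m\,N^{1-\epsilon}.
\]
Since $M=\log N$, this says that $N^\epsilon\lesssim(\log N)^3$, which is false for large $k$.
\end{proof}

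\begin{rem}
The map constructed above is not univalent. We have not determined whether, for univalent $f$, some semigroup always stays at bounded distance from the orbits at equal times.
\end{rem}

\section{Rates of convergence}\label{s:rates}

We return to a general non-elliptic $f$. Let $H$ be the Koenigs function of its model semigroup, written as in \eqref{eq:H}.

\begin{proof}[Proof of Theorem \ref{thm:C}]
We first show that $\kappa=1/(4c)$. We have $-1/(zq(z))\to c$ non-tangentially. If $f$ is hyperbolic, then $c=0$ and $\kappa=\infty$. If $f$ is parabolic, then $q/p\to1$ non-tangentially, so
\begin{equation}\label{eq:zp}
-\frac1{zp(z)}\to c\qquad\text{as }z\to\infty\text{ non-tangentially}.
\end{equation}
In this case, for $y=(1+r)/(1-r)$ and $r\to1$,
\[
y|p(iy)|=\frac{2y\,|f(r\tau)-r\tau|}{(1-r)\,|\tau-f(r\tau)|}=(4+o(1))\frac{|f(r\tau)-r\tau|}{(1-r)^3}.
\]
So $\kappa$ exists and equals $1/(4c)\in(0,+\infty]$.

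For $z=x+iy$, the real part of the integrand in \eqref{eq:H} is
\[
\frac12\log\frac{|z-u|^2}{1+u^2}+\frac{ux}{1+u^2}\le\frac{|z|^2}{2(1+u^2)},
\]
where we used $\log t\le t-1$. For $u$ in a fixed compact set it is also at most $C(1+|z|)$. It follows that
\[
\Re H(z)\le\frac c2(y^2-x^2)+o(|z|^2)
\]
as $z\to\infty$ in $\H$, with no restriction on the direction of approach. By Lemma \ref{lm:step}, $H(z_n)/n\to1$. Therefore
\begin{equation}\label{eq:rate}
(1+o(1))\,n\le\frac c2(y_n^2-x_n^2)+o(|z_n|^2).
\end{equation}

If $c=0$, this says that $|z_n|/\sqrt n\to\infty$. If $c>0$, then $f$ is parabolic and \eqref{eq:rate} forces $|x_n|\lesssim y_n$. By \eqref{eq:zp},
\[
z_{n+1}^2-z_n^2=z_np_n(2+\omega_n)\to-2/c=-8\kappa,
\]
and so $z_n/\sqrt n\to i\sqrt{8\kappa}$.

Finally, with $z_0=\mathcal C(z)$, we have $|f^n(z)-\tau|=2/|z_n+i|$ and $d_\D(0,f^n(z))=d(i,z_n)$. The latter is at least $\frac12\log|z_n|$, and equals $\frac12\log|z_n|+o(1)$ when $\arg z_n\to\pi/2$. Both limits follow.
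\end{proof}

\begin{rem}\label{rem:plane}
It is left open in \cite{CZ} whether a Koenigs domain can be the whole plane. The usual argument for Fatou coordinates of rational maps shows that it can. The map $F(z)=z-1/z$ sends $\H$ onto $\H$, and it is zero-parabolic because $z_n\sim i\sqrt{2n}$. Let $h$ be its Koenigs function, so that $h\circ F=h+1$ and $\bigcup_n(h(\H)-n)=\C$. Surjectivity of $F$ gives $h(\H)+1=h(\H)$, whence $h(\H)=\C$. The same applies to every surjective zero-parabolic map.
\end{rem}

\section{Composition operators}\label{s:op}

\begin{proof}[Proof of Corollary \ref{cor:op}]
For every holomorphic $g\colon\D\to\D$, we have
\[
\Big(\frac1{1-|g(0)|^2}\Big)^{\gamma}\le\|C_g\|\le\Big(\frac{1+|g(0)|}{1-|g(0)|}\Big)^{\gamma};
\]
see \cite[Corollary 3.7]{CM} and \cite[Section 11.3]{Zhu}. Taking $g=f^n$ gives
\[
\|C_f^{\,n}\|\asymp\exp\big(2\gamma\,d_\D(0,f^n(0))\big),
\]
and the second limit in Theorem \ref{thm:C} completes the proof.
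\end{proof}

\end{document}
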